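\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\Dr}{D_{\mathrm{rec}}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Var}{\operatorname{Var}}

\title[Degree of recurrence of typical smooth maps]{Degree of recurrence of typical smooth maps:\\ vanishing and a square-root law}
\author{Claude}
\date{Autonomous unpublished manuscript}

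\begin{document}

\begin{abstract}
Round the values of a smooth map of the torus $\T^n$ to the grid of mesh $1/N$. We prove that the proportion of periodic points of the resulting finite map tends to $0$ for a generic $C^r$ map, in every dimension and for every $r\ge1$. This covers dissipative diffeomorphisms and expanding maps, and answers two questions of Guih\'eneuf. For generic maps the convergence can be arbitrarily slow. For almost every expanding map of finite regularity it is polynomial, and for $r<2$ we reach the exponent predicted by random maps: there are at most $N^{n/2+o(1)}$ periodic points, and this exponent is exact in the mean.
\end{abstract}

\maketitle

\section{Introduction}

A computer that iterates a map $f$ of $\T^n=\R^n/\Z^n$ with a fixed number of digits actually iterates a map of a finite set. To model this, let $E_N=(\frac1N\Z)^n/\Z^n$ and $W=\,]-1/2,1/2]^n$, and let $P_N:\T^n\to E_N$ send each cube $y+W/N$ to its centre $y$. The \emph{discretization} of $f$ is $f_N=P_N\circ f|_{E_N}$. We ask how many of the $N^n$ grid points survive when $f_N$ is iterated.

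\begin{definition}
Let $\Omega(f_N)$ be the set of periodic points of $f_N$. The \emph{degree of recurrence} and the \emph{rate of injectivity} in time $k$ are
\[\Dr(f_N)=\frac{|\Omega(f_N)|}{N^n},\qquad \tau^k(f_N)=\frac{|f_N^k(E_N)|}{N^n}.\]
We put $\tau^\infty(f)=\lim_k\limsup_N\tau^k(f_N)$, so that $\limsup_N\Dr(f_N)\le\tau^\infty(f)$.
\end{definition}

A property is \emph{generic} if it holds on a countable intersection of dense open sets. Our starting point is the main theorem of \cite{G}, whose first case rests on \cite{AB}.

\begin{theorem}[Guih\'eneuf]\label{ThG}
Let $r\in[1,\infty]$. One has $\Dr(f_N)\to0$ for a generic $C^1$ diffeomorphism of $\T^n$, for a generic conservative $C^r$ diffeomorphism of $\T^n$ ($n\ge2$), and for a generic $C^r$ expanding map of the circle.
\end{theorem}

Two cases with $r>1$ are left as open questions in \cite{G}: dissipative diffeomorphisms, and expanding maps in dimension $n\ge2$. We settle both by means of a single explicit condition.

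\begin{definition}
Let $f:\T^n\to\T^n$ be $C^1$ and let $y$ be a regular value of all its iterates; by Sard's theorem almost every $y$ is. The \emph{tree} of $y$ has as vertices the pairs $v=(k,x)$ with $k\ge0$ and $f^k(x)=y$. We write $|v|=k$, $x_v=x$ and $B_v=(Df^k_x)^{-1}$. The parent of $v$ is $v^-=(k-1,f(x))$. The map $f$ is \emph{non-resonant} if, for almost every $y$, there is no nontrivial finite relation
\begin{equation}\label{Rel}
\sum_v m_v^{\mathsf T}B_v=0,\qquad m_v\in\Z^n .
\end{equation}
\end{definition}

\begin{theo}\label{ThA}
Every non-resonant $C^1$ map $f$ of $\T^n$ satisfies $\tau^\infty(f)=0$, and hence
\[\Dr(f_N)\underset{N\to\infty}{\longrightarrow}0 .\]
For all $n\ge1$ and $r\in[1,\infty]$, a generic element of $C^r(\T^n,\T^n)$ is non-resonant. For $n\ge2$, so is a generic element of $\Diff^r(\T^n,\Leb)$.
\end{theo}

Diffeomorphisms and expanding maps form open subsets of $C^r(\T^n,\T^n)$, so this contains Theorem~\ref{ThG} and both missing cases. Nonlinearity alone would not suffice, even for analytic maps (Example~\ref{Ex}).

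\medskip
The next question is the speed. For a uniformly random map of a set with $N^n$ elements, the orbits and the set of periodic points have size of order $N^{n/2}$ \cite{FO}. Experiments suggest that discretized chaotic maps behave in a similar way \cite{GOY,La}, so one expects $\Dr(f_N)\approx N^{-n/2}$ for a typical expanding map. No speed at all can be added to Theorem~\ref{ThA}.

\begin{theo}\label{ThB}
Let $r\in\{1,2,\dots,\infty\}$ and $\varepsilon_N\to0$. Among the elements of $\Diff^r(\T^2,\Leb)$ with an elliptic periodic point, a generic one satisfies $\Dr(f_N)>\varepsilon_N$ for infinitely many $N$.
\end{theo}

We therefore turn to the measure-theoretic notion of typicality. Let $\mathcal D^r(\T^n)$ be the set of $C^r$ maps whose derivative strictly expands the Euclidean norm; non-integer $r$ refers to H\"older classes. A property holds for \emph{almost every} $f\in\mathcal D^r(\T^n)$ if it is prevalent in the sense of \cite{HSY}. This means that there is a random $\omega$, with values in a compact subset of $C^r(\T^n,\R^n)$, such that for every $C^r$ map $h$, almost surely $h+\omega$ either has the property or is not expanding. We use the explicit series \eqref{Omega}. The map $h+\omega$ is drawn once, and does not depend on $N$.

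\begin{theo}\label{ThC}
Let $n\ge1$ and $1\le r<\infty$.
\begin{enumerate}
\item For almost every $f\in\mathcal D^r(\T^n)$ there is $c>0$ such that $\Dr(f_N)\le N^{-c}$ for all large $N$.
\item If $r<2$, then for almost every $f\in\mathcal D^r(\T^n)$,
\[\Dr(f_N)\le N^{-n/2+o(1)},\]
and the longest orbit of $f_N$ has $N^{n/2+o(1)}$ points.
\item If $r<2$ and $h\in\mathcal D^r(\T^n)$, and if the series $\omega$ used for (2) starts at a fine enough scale, then $\E\,\Dr\big((h+\omega)_N\big)=N^{-n/2+o(1)}$.
\end{enumerate}
\end{theo}

To our knowledge, these are the first bounds with a speed for typical smooth maps. The threshold $2$ has a simple origin. At precision $1/N$, a $C^r$ perturbation has about $N^{n/r}$ degrees of freedom, and this exceeds the expected orbit length exactly when $r<2$.

\medskip
Theorem~\ref{ThA} follows the local-global scheme of \cite{G}. The equidistribution of roundoff errors, and the description of the preimages of a grid point by a set-valued Markov chain with a martingale property, go back to Vladimirov \cite{V} for linear maps; see \cite{DV} for invertible smooth maps. The vanishing of the asymptotic rate in the linear setting is also due to Vladimirov (see the account in \cite{GM}). Trees of preimages are used for expanding maps in \cite{Fl,G}. What we add is an extinction argument that needs no information on invariant measures. The survival probability is itself an invariant density, and the martingale it defines would have infinite variance if this density were not zero.

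Theorem~\ref{ThC} requires following orbits for a time polynomial in $N$, far beyond the range of linearization. The perturbation is a random series, as in \cite{KH}. It gives independent errors to an orbit only while this orbit stays away from its past, and an orbit of length $N^{n/2}$ has many close returns. The main work is to show that it recovers from them. For this we code each return by a pointer to the past, in the manner of \cite{ZL}.

\medskip
Three questions remain open.
\begin{itemize}
\item Does the exponent $n/2$ hold for $r\ge2$? For $r=\infty$ we obtain no speed.
\item For $r<2$, is $\Dr(f_N)\ge N^{-n/2-o(1)}$ for almost every $f$ and most $N$? We prove this lower bound only in the mean.
\item Is there a speed for almost every diffeomorphism?
\end{itemize}

\section{Discretizations of trees of linear maps}\label{SecLin}

We begin with one step of the linear problem.

\begin{lemma}\label{LemVar}
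Let $A\in GL_n(\R)$, let $S$ be a finite subset of a coset of $\Z^n$, and let $t$ be uniform in $\T^n$. Then $X=|(\Z^n+t)\cap A^{-1}(S+W)|$ has mean $|S|/|\det A|$. If $A^{-\mathsf T}\Z^n\cap\Z^n=\{0\}$, then for every $K$ there is $c(A,K)>0$ such that $\Var X\ge c(A,K)|S|$ whenever $|S|\le K$.
\end{lemma}

\begin{proof}
Let $\mathcal L=A^{-\mathsf T}\Z^n$. The Fourier coefficients of $X$ are the numbers
\[\frac{\widehat S(\xi)}{|\det A|}\prod_i\frac{\sin\pi\xi_i}{\pi\xi_i},\qquad \xi\in\mathcal L,\quad\text{where }\widehat S(\xi)=\sum_{s\in S}e^{-2\pi i s\cdot\xi}.\]
This gives the mean.

We claim that some $\xi\in\mathcal L\setminus\{0\}$ has all its coordinates zero or irrational. Take a maximal proper subset $I$ of $\{1,\dots,n\}$ such that $\mathcal L_I=\{\xi\in\mathcal L:\xi_i=0\text{ for }i\in I\}$ has rank $n-|I|$. Suppose that a coordinate $i\notin I$ is rational on all of $\mathcal L_I$. Then $\mathcal L_{I\cup\{i\}}$ has rank $n-|I|-1$, so $|I|=n-1$ by maximality, and $\mathcal L_I$ contains a nonzero integer vector. This is excluded. So each condition $\xi_i\in\mathbf Q$ with $i\notin I$ defines a subgroup of lower rank, and these subgroups do not cover $\mathcal L_I$. The claim follows.

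The product of sines vanishes at no multiple of this $\xi$. For an integer $R\ge2K$,
\[\sum_{|j|<R}(R-|j|)\,|\widehat S(j\xi)|^2=\sum_{s,s'\in S}\Big|\sum_{j=0}^{R-1}e^{2\pi i j(s-s')\cdot\xi}\Big|^2\ge R^2|S| .\]
The term $j=0$ is at most $R^2|S|/2$. Hence $|\widehat S(j\xi)|^2\ge|S|/2$ for some $1\le j<R$, and Parseval's formula concludes.
\end{proof}

We take for $c(A,K)$ the best constant, which is measurable. Let now $f$ be $C^1$, and consider the tree of a point $y$. Attach to the vertices other than the root independent uniform variables $t_v\in\T^n$, and set
\begin{equation}\label{Model}
S_{\mathrm{root}}=\{0\},\qquad S_v=(\Z^n+t_v)\cap (Df_{x_v})^{-1}(S_{v^-}+W).
\end{equation}
Each point of $S_v$ is attached to a unique point of $S_{v^-}$, which gives a random tree of points with finite levels. Let $q_k(y)$ be the probability that level $k$ is not empty, and let $q=\lim q_k$.

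\begin{prop}\label{PropExt}
If $f$ is non-resonant, then $q=0$ almost everywhere.
\end{prop}

\begin{proof}
Let $\F_k$ be generated by the $t_v$ with $|v|\le k$, and let $Y_k$ be the number of points of level $k$ above which the tree is infinite. Translating a point of $S_v$ to the origin translates the lattices at the vertices above $v$, and preserves their law. So, given $\F_{|v|}$, the tree above this point is distributed as the tree of points of $x_v$, and
\[M_k:=\E(Y_k\mid\F_k)=\sum_{|v|=k}q(x_v)|S_v| .\]
Since $\E|S_v|=|\det B_v|$, a change of variables gives
\[\int\E Y_k\,dy=\int_{\{\det Df^k\ne0\}}q\ \le\ \int q=\int\E Y_0\,dy .\]
But $Y_k\ge Y_0$. Hence $q$ vanishes almost everywhere on the critical set of every iterate, and $Y_k=Y_0$ almost surely for almost every $y$. In particular $M_k=\E(Y_0\mid\F_k)$ is a martingale with values in $[0,1]$.

The identity $M_0=\E M_1$ shows that $q(f(x))>0$ for almost every $x$ with $q(x)>0$. Moreover, for almost every such $x$, the matrix $Df_x$ satisfies the hypothesis of Lemma~\ref{LemVar}, by \eqref{Rel} restricted to the root and one child. For these $x$ set $c(x)=c\big(Df_x,1/q(f(x))\big)>0$, and set $c(x)=0$ elsewhere.

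Given $\F_k$, the sets $S_v$ with $|v|=k+1$ are independent, and $q(x_{v^-})|S_{v^-}|\le M_k\le1$. By Lemma~\ref{LemVar},
\[\int\E(M_{k+1}-M_k)^2dy\ge\int\sum_{|v|=k+1}q(x_v)^2c(x_v)|\det B_{v^-}|\,dy=\int q^2c\,|\det Df| .\]
The left side is summable in $k$ and the right side does not depend on $k$. So the right side is zero, and $q=0$ almost everywhere.
\end{proof}

\section{A local-global formula and the rate of injectivity of generic maps}

Theorem~\ref{ThA} follows from Proposition~\ref{PropExt} and the next two propositions. The first one extends the local-global formulas of \cite{G} to all non-resonant maps.

\begin{prop}
If $f$ is non-resonant, then $\tau^k(f_N)\to\int q_k$ for every $k$.
\end{prop}

\begin{proof}
The critical values of $f,\dots,f^k$ form a compact null set. So it is enough to count the points of $f_N^k(E_N)$ in a closed cube $U$ of regular values. There the $x_v(y)$ with $|v|\le k$ are $C^1$ functions of $y$, with derivatives $B_v$. Put $t_v(y)=-Nx_v(y)\bmod\Z^n$.

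We first show that, for $y$ uniform in $E_N\cap U$, the point $(y,(t_v(y))_{1\le|v|\le k})$ equidistributes in the product of $U$ and a torus. Let $\chi$ be continuous and supported in $U$, and let $\phi=\sum_{|v|\ge1}m_v\cdot x_v$ with integer vectors $m_v$ not all zero. Averaging over the shifts $y+h/N$ with $h\in\{0,\dots,R-1\}^n$, we get
\[\limsup_N\Big|N^{-n}\sum_{y\in E_N}\chi(y)e^{2\pi iN\phi(y)}\Big|\le\int|\chi|\,\Big|R^{-n}\sum_he^{2\pi ih\cdot\nabla\phi}\Big| .\]
By non-resonance, $\nabla\phi\notin\Z^n$ almost everywhere. So the right side tends to $0$ as $R\to\infty$, and Weyl's criterion applies.

If $f_N^i(z)=y$ with $i\le k$, then $d(f^i(z),y)=O(1/N)$. Hence $z=x_v(y)+p/N$ with $|v|=i$ and $p$ a bounded element of $\Z^n+t_v(y)$. We have $N(f(z)-x_{v^-}(y))=Df_{x_v}p+o(1)$. So these $p$ are exactly the points of the sets \eqref{Model}, unless one of boundedly many vectors $Df_{x_v}p$ is within $o(1)$ of a face of the tiling by the cubes centred on $\Z^n+t_{v^-}$. Lying on such a face defines a closed null set of $(y,(t_v))$, outside which the non-emptiness of level $k$ is locally constant. The result follows from the equidistribution.
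\end{proof}

\begin{prop}
Generic elements of $C^r(\T^n,\T^n)$, and of $\Diff^r(\T^n,\Leb)$ for $n\ge2$, are non-resonant.
\end{prop}

\begin{proof}
Let $X$ be the identity matrix in the first case, and $X=\operatorname{diag}(1,\dots,1,1-n)$ in the second. Take a compact subset of an open topological ball. For small $(b,t)\in\R^n\times\R$ there is a smooth diffeomorphism $\varphi_{b,t}$, supported in the ball and equal to $u\mapsto b+e^{tX}u$ near the compact set. It tends to the identity in $C^\infty$ as $(b,t)\to0$, and it is conservative in the second case. To obtain it, cut off the generating vector fields, or their potentials in the conservative case.

The compact sets considered below are defined by equations that depend continuously on $f\in C^1$, so their measure is upper semicontinuous in $f$. To prove that such a set is generically null, it is thus enough to make it null by a small perturbation. Let $U$ range over the small closed balls with rational centre and radius.

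Consider the open set of maps with $f^i(U)\cap U=\emptyset$ for $0<i<p$, and take $\varphi_{b,0}$ supported close to $U$. A point $x\in U$ is fixed by $(\varphi_{b,0}\circ f)^p$ if and only if $f^p(x)=x-b$. These sets of points are disjoint for distinct $b$, so all but countably many are null. Hence the periodic points of a generic map form a null set.

Consider now the open set of maps for which $U$ consists of regular values of $f,\dots,f^k$ and the sets $x_v(U)$, $|v|\le k$, are pairwise disjoint. The tree is locally constant on this set of maps. Fix a relation \eqref{Rel} of depth at most $k$, and a deepest vertex $v$ with $m_v\ne0$; we may assume that $v$ is not the root. Let $U'$ be a slightly larger open ball. On $x_v(U')$ only, replace $f$ by $\varphi_{b,t}\circ f$, where $\varphi_{b,t}$ is supported in $x_{v^-}(U')$ and affine near $x_{v^-}(U)$.

This changes only the term of index $v$ in the relation. For fixed $y\in U$ the relation becomes
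\[m_v^{\mathsf T}(Df_{x'})^{-1}e^{-tX}=\mu(y),\qquad\text{where } b+e^{tX}f(x')=x_{v^-}(y),\]
and $\mu(y)$ does not depend on $(b,t)$. The map $(b,t)\mapsto(x',t)$ is a $C^1$ diffeomorphism, and for given $x'$ at most one $t$ is a solution. By Fubini's theorem, for almost every $(b,t)$ the relation holds only on a null subset of $U$.

There are countably many choices of $U$ and $k$, and locally countably many relations. Finally, if a regular value of all iterates is not periodic, the points $x_v$ of its tree are distinct, so it lies in a ball $U$ as above for every $k$.
\end{proof}

\begin{example}\label{Ex}
Let $0<\varepsilon<1/(2\pi)$ be transcendental and let $h(y)=y/2+\varepsilon\sin\pi y$. Then $h^{-1}$ lifts an analytic nonlinear expanding map $f$ of the circle, and $f_N$ is a bijection for every odd $N$. Indeed, $j/N$ has $\Phi(j+\frac12)-\Phi(j-\frac12)$ preimages, where
\[\Phi(u)=\lfloor Nh(u/N)\rfloor+\lfloor Nh(u/N+1)\rfloor .\]
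For $u\in\Z+\frac12$, the two arguments are not integers, and their sum is the integer $u+N/2$. So $\Phi(u)=u+N/2-1$. This is the mechanism of complementary sequences \cite{LM}.
\end{example}

\section{Absence of a speed for generic diffeomorphisms}

We use the following result \cite{GTS,GT}. Every smooth area-preserving surface diffeomorphism with an elliptic periodic point is a $C^\infty$ limit of area-preserving diffeomorphisms having a \emph{periodic spot}, that is, an open disc on which an iterate is the identity. Recall also that smooth maps are dense in $\Diff^r(\T^2,\Leb)$ for integer $r$ \cite{Z}.

\begin{proof}[Proof of Theorem~\ref{ThB}]
By Baire's theorem it suffices to prove the following. If $f$ has a periodic spot, then for all large $N$ there is an open set of maps, close to $f$, on which the degree of recurrence of order $N$ exceeds $\varepsilon_N$.

Choose a closed disc $D$ such that $f^p$ is the identity on $D$ and the sets $f^i(D)$, $1\le i\le p$, are disjoint. Let $t_1,\dots,t_p$ be independent and uniform in $[-C,C]^2$. Let $\varphi$ be conservative, $O(1/N)$-close to the identity in every $C^k$ norm, and equal to the translation by $t_i/N$ on $f^i(D)$.

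For a grid point $x$ in a fixed smaller disc, put $x_i=P_N(f^i(x))$. Then $x_p=x_0$ and $d(f(x_{i-1}),x_i)=O(1/N)$. If $C$ is large, then with probability $(2C)^{-2p}$ the point $\varphi(f(x_{i-1}))$ lies in the interior of $x_i+W/N$ for every $i$. So, for some choice of the $t_i$, this happens for a proportion of $E_N$ that is bounded below independently of $N$. These points remain periodic for the discretizations of all maps near $\varphi\circ f$.
\end{proof}

\section{Degree of recurrence of almost every expanding map}

\subsection{The perturbation}

Fix $r<\infty$ and $0<\gamma<1/r$. Let $\psi:\R^n\to[0,1]$ be smooth, equal to $1$ on $[-1,1]^n$ and supported in $[-2,2]^n$. With $M_j=\lceil2^{\gamma j}\rceil$, set
\begin{equation}\label{Omega}
\omega=\sum_{j\ge j_0}\omega_j,\qquad \omega_j(x)=j2^{-j}\sum_{p\in\Z^n}\xi_{j,p}\,\psi(M_jx-p).
\end{equation}
Here $\xi_{j,p}$ depends only on $j$ and on $p\bmod M_j$, and these variables are independent and uniform in $[-1,1]^n$. The series converges normally in $C^r$, and its values form a compact set.

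If $h+\omega$ is expanding, it remains uniformly so when all terms beyond some rank are changed or removed. After absorbing finitely many terms into $h$, we may therefore assume that all these maps lie in a $C^1$-compact set of expanding maps. For $2^{j-1}<N\le2^j$ we condition on all terms except $\omega_j$. This leaves the random finite map
\[\sigma=(g+\omega_j)_N,\]
where $g$ is deterministic, belongs to this compact set, and satisfies $\lambda|u|\le|Dg\,u|\le\Lambda|u|$ with $\lambda>1$. All estimates will be uniform in $g$. Put
\[V=N^n,\quad a=j2^{-j},\quad L=\lceil2\log N/\log\lambda\rceil,\quad J_k=|\det Dg^k|,\quad Q(x,y)=\Pb(\sigma(x)=y).\]
Note that $aN$ is of order $\log N$. The letters $C$ and $c$ denote large and small positive constants.

A \emph{path} is a sequence in $E_N$ with $d(g(x_i),x_{i+1})\le Ca$, where $C$ is such that all orbits of $\sigma$ are paths. Its \emph{weight} is $\prod Q(x_i,x_{i+1})$. Two paths, or orbits of $g$, satisfy
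\begin{align}
d(x_k,x'_k)&\le\Lambda^k\big(d(x_0,x'_0)+Ca\big),\label{Fwd}\\
d(x_0,x'_0)&\le\lambda^{-k}d(x_k,x'_k)+Ca\quad\text{if they stay $c$-close up to time }k.\label{Bwd}
\end{align}
A path of length $k$ ending at $y$ stays within $Ca$ of the $g$-orbit of a unique point of $g^{-k}(y)$, called its \emph{branch}. Distinct points of $g^{-k}(y)$ are $c\Lambda^{-k}$ apart.

The bumps of $\omega_j$ have diameter at most $\delta=CN^{-\gamma}$. When we evaluate $\sigma$ at a point, we reveal only the variables whose bump contains this point. Thus \emph{an orbit evolves as the Markov chain $Q$ as long as it stays at distance more than $\delta$ from the points evaluated before.}

We fix a function $\Theta=\Theta(N)=N^{o(1)}$, at least $\log N$, which dominates the factors $e^{o(L)}$ in the next proof. We write $X\lesssim Y$ for $X\le\Theta^CY$ when $N$ is large, and $X\approx Y$ when $X\lesssim Y\lesssim X$.

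\begin{lemma}\label{LemQ}
\begin{enumerate}
\item If $d(g(x),y)\le a/4$, then $Q(x,y)\gtrsim1$.
\item For $k\le L$, the paths ending at $y$ with branch $z\in g^{-k}(y)$ have total weight $\approx1/J_k(z)$. For $k=1$ this weight is $(1+o(1))/J_1(z)$.
\item $Q^k(x,y)\approx1/V$ for $k\ge L$, and $\sum_xQ^k(x,y)\lesssim1$ for all $k$.
\item $\sum_xQ^k(x,B(x,\rho))\lesssim V\rho^n$ for all $k\ge1$ and $a\le\rho\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every ball of radius $Ca$ lies where some bump equals $1$; let $\xi$ be the variable of this bump. With probability at least $c$, the other bumps contribute at most $a/4$ at $x$. This gives (1).

Next, condition on all variables but $\xi$. On $B(z,Ca)$, where $g(z)=y$, the map is $\tilde g+a\xi$, and $\tilde g$ is within $o(a)$ of an affine map with linear part $Dg_z$. The expected number of preimages of $y$ in this ball is
\[(2a)^{-n}\int_{y+W/N}\big|\{x\in E_N\cap B(z,Ca):\tilde g(x)\in u+[-a,a]^n\}\big|\,du .\]
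This is $(1+o(1))/J_1(z)$ because $aN\to\infty$. Induction on $k$ gives (2), with an error factor $e^{o(L)}$.

Lift $g$ to a diffeomorphism of $\R^n$. The preimages under $g^k$ of the cubes $y+p+[0,1[^n$, $p\in\Z^n$, tile $\R^n$. Each tile has diameter at most $\sqrt n\lambda^{-k}$. For $k\le L$, uniform continuity of $Dg$ shows that $J_k$ varies on a tile by a factor $e^{o(L)}$, so the tile has measure $\approx1/J_k$. It follows that $\sum_{z\in g^{-k}(y)}1/J_k(z)\approx1$. It also follows that, when $\lambda^{-k}\le a/N^{1/2}$, the part of this sum lying in a ball of radius $Ca$ is $\approx a^n\approx1/V$. With (2), this proves the upper bounds in (3) for $k\le L$.

For the lower bound, let $k_0$ be a large constant and let $x'$ be a grid point of $B(g^{k_0}(x),Ca)$. Rounding a backward $g$-orbit of $x'$ gives a path from $x$ to $x'$ with errors at most $a/4$. So $Q^{k_0}(x,x')\gtrsim1$ by (1). The paths of length $L-k_0$ from such points $x'$ to $y$ have total weight $\gtrsim1/V$. This proves (3) for $k=L$, and the Markov property extends it to $k\ge L$.

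It remains to prove (4) for $k<L$. Lift $y$ to $[0,1[^n$. A branch that is $C\rho$-close to $y$ has the form $g^{-k}(y+p)$ with $|g^{-k}(y+p)-y|\le C\rho$. Since $g^{-k}$ is a contraction, for each $p$ at most $CV\rho^n$ grid points $y$ qualify. The corresponding weight is $\approx\Leb\big(g^{-k}(p+[0,1[^n)\big)$. These sets are disjoint, and those that occur lie in a bounded region.
\end{proof}

\subsection{A power saving}

\begin{proof}[Proof of Theorem~\ref{ThC}(1)]
Let $\ell=\lfloor\gamma\log N/(4\log\Lambda)\rfloor$ and $k=\lfloor N^\eta\rfloor$, with $\eta>0$ small. Take $y$ uniform in $E_N$. For a vertex $v$ of its tree under $g$, let $S_v$ be the set of $x\in\sigma^{-|v|}(y)$ whose orbit has branch $x_v$. Call $v$ \emph{alive} if $S_v\neq\emptyset$.

We examine the children $v$ of alive vertices, level by level up to level $k$, each time revealing $\sigma$ on $B(x_v,Ca)$. We abort if the next vertex is within $2\delta$ of one already examined, or after $k^2$ vertices. Until then the process has the same law as the model in which each vertex uses its own independent copy of $\sigma$. We estimate probabilities in this model.

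\emph{Survival.} The sets $S_v$ have diameter $O(1/N)$, by expansion, hence bounded size. By Lemma~\ref{LemQ}(2), given a nonempty $S_{v^-}$, one has $|S_v|<|S_{v^-}|$ with probability at least $c$. So there is a constant $i_0$ such that an alive vertex has no alive descendant $i_0$ levels later, with probability at least $c$.

Let $\pi$ be the stationary law of $Q$; by Lemma~\ref{LemQ}(3), $\pi\approx1/V$. Then $M_i=V\sum_{|v|=ii_0}\pi(S_v)$ is a martingale with $M_0\lesssim1$ and $M_{i+1}\lesssim M_i$. As long as it is positive, its increments have conditional variance $\gtrsim1$, because distinct subtrees are independent. Stop it at the first time $\nu$ at which it vanishes or exceeds $\sqrt k$. Then $\E\nu\lesssim\E M_\nu^2\lesssim\sqrt k$ and $\Pb(M_\nu>0)\lesssim k^{-1/2}$. So level $k$ contains an alive vertex with probability $\lesssim k^{-1/2}$.

\emph{Abortion.} Each level has $\lesssim1$ alive vertices on average, so $k^2$ vertices are examined with probability $\lesssim1/k$. Two close examined vertices have distinct alive parents $u,u'$ within $2\Lambda\delta$ of each other. Say $|u'|\ge|u|$, and let $o$ be their last common ancestor.

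Suppose that $|u'|-|o|\ge\ell$. Given the point reached after $\ell$ steps, a path starting near $x_u$ has only one possible branch, of weight $\lesssim\lambda^{-n\ell}$. Summing over $u$, $o$ and $|u'|$, the expected number of such pairs is $\lesssim k^3\lambda^{-n\ell}$.

Otherwise $p=|u'|-|u|$ is positive, since distinct preimages of order less than $\ell$ are far apart. Applying $g^{|u|-|o|}$, we find an alive vertex $w$ with $d(x_w,g^p(x_w))\le C\Lambda^\ell\delta$. By Lemma~\ref{LemQ}(4), this has probability $\lesssim k(\Lambda^\ell\delta)^n$.

\emph{Conclusion.} Repeat the procedure for $s$ independent points $y$, aborting also near the vertices examined for the previous points. This adds a probability $\lesssim sk^3\delta^n$. If $\eta$ is small, each point has conditional probability at most $N^{-\eta/3}$ of aborting or of reaching level $k$. Thus $\E\,\tau^k(\sigma)^s\le N^{-\eta s/3}$ for every fixed $s$ and large $N$, where $\tau^k(\sigma)=|\sigma^k(E_N)|/V$. Markov's inequality and the Borel--Cantelli lemma finish the proof.
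\end{proof}

\section{The square-root law}

In this section $r<2$. We take $\beta=(1/r-1/2)/7$ and $\gamma=1/2+6\beta$, and we set
\[\rho_i=N^{-1/2-(5-i)\beta}\quad(0\le i\le3),\qquad \kappa=N^\beta\rho_3^n\le V^{-1/2}N^{-\beta},\]
\[\ell=\Big\lfloor\frac{\beta\log N}{3\log\Lambda}\Big\rfloor,\qquad m=\lceil L/\ell\rceil,\qquad H=3m(m+1)\ell .\]
Thus $\delta\le\rho_0$, $C\Lambda^{2\ell}\rho_i\le\rho_{i+1}$ and $\lambda^{-n\ell}\le N^{-c}$. The integer $m$ is bounded, and $6L\le H\le C\log N$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-A})$ for every $A$, uniformly in the starting points considered.

\subsection{Exploring orbits}

We follow the orbits of a bounded number of starting points, which are deterministic or independent and uniform. They are followed one after the other, each until it falls on a point already visited. Constants may depend on the number of orbits.

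Let $\Gamma_0$ be the set visited before the current orbit, and $\F$ the information revealed at that stage. Note that $\sigma(\Gamma_0)\subset\Gamma_0$. For the current orbit write
\[x_t=\sigma^t(x_0),\qquad\Gamma_t=\Gamma_0\cup\{x_u:u<t\},\qquad\zeta=\min\{t:x_t\in\Gamma_t\}.\]
Let $\F_t$ be generated by the starting points so far and by the variables revealed on $\Gamma_t$. We use the following terms.
\begin{itemize}
\item The time $t$ is \emph{fresh} if $d(x_t,\Gamma_t)>\rho_0$.
\item $G_t$ is the event that $t,\dots,t+2L-1$ are all fresh. We then call $t+2L$ a \emph{renewal}.
\item A renewal $u$ is a \emph{break} if there is no renewal in $]u,u+H]$.
\item The \emph{multiplicity} of a set is the largest number of its points in a ball of radius $\rho_3$.
\item A point $y\in\Gamma_t$ is \emph{exposed} if some $y'\in g^{-1}(y)$ satisfies $d(y',\Gamma_t)>2\rho_1$.
\end{itemize}

If $A_t\in\F_{t+2H}$ for $t\le V$, then w.o.p.
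\begin{equation}\label{Conc}
1+\sum_t\mathbf 1_{A_t}\ \approx\ 1+\sum_t\Pb(A_t\mid\F_t).
\end{equation}
Indeed, let $X$ and $X'$ be the two sums restricted to one class of $t$ modulo $2H$. Then $\exp(X-2X')$ and $\exp(X'/2-X)$ have mean at most $1$, by the usual supermartingale argument, and we apply Markov's inequality at level $\exp(\log^2N)$.

The first two lemmas are deterministic.

\begin{lemma}\label{LemShadow}
Let $A$ have multiplicity at most $K$. A ball of radius $\rho_2$ contains $\lesssim K^m$ grid points $z$ such that $d(\sigma^{i\ell}(z),A)\le\rho_2$ for $1\le i\le m$.
\end{lemma}

\begin{proof}
Let $v_0$ be the centre of the ball, and choose $v_i\in A$ within $\rho_2$ of $\sigma^{i\ell}(z)$. By \eqref{Fwd}, $v_i\in B(g^\ell(v_{i-1}),\rho_3)$, so there are at most $K^m$ sequences $(v_i)$. By \eqref{Bwd}, two points with the same sequence are $Ca$-close.
\end{proof}

\begin{lemma}\label{LemExposed}
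Suppose that $\Gamma_t$ has multiplicity $N^{o(1)}$.
\begin{enumerate}
\item For every $z$, at most $N^{o(1)}$ points of $g^{-\ell}(z)$ are within $C\rho_1$ of $\Gamma_t$.
\item For every $y\in\Gamma_t$ there are an exposed point $y^*$ and $0\le i<\ell$ with $d(g^i(y^*),y)\le\rho_2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimages in (1) are well separated, so they give distinct points $x\in\Gamma_t$ with $\sigma^\ell(x)\in B(z,\rho_3)$. Now $\Gamma_t$ is a union of boundedly many orbit segments without repetition. On each segment deprived of its last $\ell$ points, $\sigma^\ell$ is injective with values in $\Gamma_t$. This proves (1).

Suppose that (2) fails, and let $C_1=2/(1-\lambda^{-1})$. We show by induction on $i\le\ell$ that every point of $g^{-i}(y)$ is within $C_1\rho_1$ of $\Gamma_t$. If $i<\ell$ and $v\in g^{-i}(y)$ is within $C_1\rho_1$ of $y^*\in\Gamma_t$, then $y^*$ is not exposed. So the preimages of $v$ are within $(C_1/\lambda+2)\rho_1=C_1\rho_1$ of $\Gamma_t$. For $i=\ell$ this contradicts (1), since there are at least $2^\ell\ge N^c$ preimages.
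\end{proof}

\subsection{What happens after a renewal}

\begin{lemma}\label{LemStatic}
W.o.p., for every ball $B$ of radius $\rho_3$, there are at most $\kappa V$ grid points $z$ such that the sequence $z,\dots,\sigma^{2H}(z)$ enters $B$ or has two terms within $\rho_0$ of each other.
\end{lemma}

\begin{proof}
Fix a ball of radius $2\rho_3$, and follow $s$ independent uniform points for $2H$ steps each. Each follows the chain $Q$ until it comes $\rho_0$-close to its own past or to a previous orbit. By Lemma~\ref{LemQ}(3,4), it does so, or enters the ball, with conditional probability $\lesssim\rho_3^n$. So the $s$-th moment of the proportion in question is at most $(N^{\beta/2}\rho_3^n)^s$ for large $N$. Apply Markov's inequality with $s$ large, and sum over a net of balls.
\end{proof}

Call $t$ \emph{admissible} if, given $\F_t$, the conclusion of Lemma~\ref{LemStatic} fails with probability at most $1/V$. By Markov's inequality, w.o.p.\ all $t\le V$ are admissible.

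\begin{lemma}\label{LemRegen}
Let $t$ be admissible and $u=t+2L$. Let $G'_t$ be the event that $G_t$ holds and that $x_u,\dots,x_{u+H}$ are at distance more than $\rho_0$ from $x_t,\dots,x_{u-1}$. Then $\Pb(G_t\setminus G'_t\mid\F_t)\lesssim\kappa$. Moreover, for every $\F_{t+L}$-measurable set $\mathcal A$ of paths,
\[\Pb\big(G'_t,\ (x_u,\dots,x_{u+H})\in\mathcal A\bigm|\F_t\big)\lesssim V^{-1}\E\Big(\big|\{z:(z,\dots,\sigma^H(z))\in\mathcal A\}\big|\Bigm|\F_t\Big).\]
In particular, given $\F_t$, the probability that $G_t$ holds and that one of $x_u,\dots,x_{u+H}$ lies in a given ball of radius $\rho_3$ is $\lesssim\kappa$.
\end{lemma}

\begin{proof}
Consider a window of $L$ fresh times starting at some time $t'$. Suppose that it is followed by a path of length $k$ which belongs to an $\F_{t'}$-measurable set $\mathcal A$, and which stays $\rho_0$-far from the window, except possibly at its last point. The window and the path depend on disjoint sets of variables. So, given $\F_{t'}$, this event has probability at most
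\[\sum_zQ^L(x_{t'},z)\,\Pb\big((z,\dots,\sigma^k(z))\in\mathcal A\mid\F_{t'}\big),\]
and $Q^L\lesssim1/V$. Taking $t'=t+L$ gives the displayed inequality of the lemma.

On $G_t\setminus G'_t$, consider the first time from $u$ on at which the orbit comes $\rho_0$-close to one of $x_t,\dots,x_{u-1}$. If this point is among the first $L$, use the bound above with $t'=t+L$: the path enters one of $L$ known balls. If it is among the last $L$, use the bound with $t'=t$: the path has two terms within $\rho_0$. In both cases admissibility gives a probability $\lesssim\kappa$. The last assertion follows from the first two and admissibility.
\end{proof}

\subsection{Recovering from close returns}

Fix $t$. For a grid point $z$, say that step $i$ is fresh if $\sigma^i(z)$ is at distance more than $\rho_0$ from $\Gamma_t$ and from all $\sigma^{i'}(z)$ with $i'<i$. Call $z$ \emph{slow} if the steps $0,\dots,H-1$ do not contain $2L$ consecutive fresh ones.

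\begin{lemma}\label{LemSlow}
Let $A\subset\Gamma_t$ have multiplicity at most $K$, with $K\ge1$, and let $B$ be a ball of radius $\rho_0$, both being $\F_t$-measurable. Consider the slow points of $B$ whose first $H$ steps stay at distance more than $\rho_0$ from $\Gamma_t\setminus A$. Given $\F_t$, their expected number is $\lesssim K^C$. If we also require the first $\ell$ steps to be fresh, it is $\lesssim K^C\lambda^{-n\ell}$.
\end{lemma}

\begin{proof}
\emph{Coding.} Cut $[0,H[$ into blocks of length $\ell$. A block is \emph{free} if all its steps are fresh. A \emph{switch} is a free block followed by a block that is not free. For a slow point, fewer than $2m$ consecutive blocks can be free. So one of two cases occurs.
\begin{itemize}
\item[(a)] Some run of $m+1$ consecutive blocks contains no free block. Let $u$ be the beginning of the first such run.
\item[(b)] There is no such run. Then any $3m$ consecutive blocks contain a switch, so there are at least $m+1$ switches. Let $u=H$.
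\end{itemize}
Mark the multiples of $\ell$ up to $u$. Mark also the last non-fresh step of each non-free block, stopping at the end of the run in case (a). The number of marks is bounded, so there are $\lesssim1$ ways to place them and to label the blocks as free or not. We fix one.

Tile the torus by cubes of side comparable to $\rho_0$. The \emph{code} of $z$ is the list of the cubes visited at the marks. Consecutive marks are at most $2\ell$ apart. So, by \eqref{Fwd} and \eqref{Bwd}, the code up to a mark determines the orbit up to this mark within $C\rho_0$.

Consider a block before $u$, and let $k$ be the distance from its last mark to the start of the next block. All steps of the block after this mark are fresh. Let $J$ be the value of $J_k$ at the centre of the cube visited at this mark. The \emph{weight} of the code is the product of the numbers $1/J$ over the blocks before $u$.

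\emph{Total weight of the codes.} We choose the cubes in order; there are boundedly many choices for the first one.

At a non-fresh mark $i$, given the code up to a mark $i_0\ge i-2\ell$, there are $\lesssim K$ choices. Indeed, $\sigma^i(z)$ lies in a known ball of radius $\rho_2$. It is $\rho_0$-close either to a point of $A$, which gives at most $CK$ cubes, or to $\sigma^{i'}(z)$ for some $i'<i$. If $i'\le i_0$, that point is known within $C\rho_0$. If $i'>i_0$, take two orbits with the same code up to $i_0$ and the same $i'$. By \eqref{Bwd}, their distance $D$ at step $i$ satisfies $D\le D/\lambda+C\rho_0$, so $D\le C\rho_0$.

At the end of a block there are $\lesssim J$ choices. Indeed, the possible cubes lie in the image under $g^k$ of a ball of radius $C\rho_0$, and this image has volume $\lesssim J\rho_0^n$. These choices are compensated by the factor $1/J$.

For a switch, we apply the estimate for non-fresh marks directly from the beginning of the free block. It gives $\lesssim K$ choices for the next two cubes together, and leaves unused the factor $1/J\le\lambda^{-n\ell}$ of the free block. Altogether, the codes with $p$ switches have total weight $\lesssim K^C\lambda^{-n\ell p}$.

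\emph{Probability of a code.} In case (a), the last mark is at least $u+L$. So by \eqref{Bwd} the code determines the orbit up to step $u$ within $Ca$. In case (b) the same holds once we also fix $\sigma^H(z)$, which costs a factor $V\le\lambda^{n\ell m}$.

There remain $\lesssim1$ choices for $z$ and for the endpoints of the final fresh stretches of the blocks before $u$. The fresh points are $\rho_0$-separated and $\rho_0$-far from $\Gamma_t$. By independence and Lemma~\ref{LemQ}(2), the probability that $\sigma$ joins these endpoints by such stretches is $\lesssim$ the weight of the code.

Case (b) thus contributes $\lesssim K^C\lambda^{-n\ell}$, and case (a) contributes $\lesssim K^C$. If the first block is free, there is at least one switch in case (a), which gives the extra factor.
\end{proof}

\subsection{Falling on a visited point}

\begin{lemma}\label{LemHit}
Suppose that $\Gamma_t$ has multiplicity $N^{o(1)}$. Let $y\in\Gamma_t$ and $y'\in g^{-1}(y)$. Then
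\[\Pb(\zeta=t+3L+1,\ x_\zeta=y\mid\F_t)\ge\frac{\Theta^{-C}}V\Big(\Pb\big(G_t,\ d(y',\Gamma_{t+2L})>\rho_1\mid\F_t\big)-N^{-c}\Big).\]
The constant $C$ does not depend on the bound for the multiplicity.
\end{lemma}

\begin{proof}
Consider the paths from $z_0=x_t$ to $z_{3L}=P_N(y')$ whose first $2L$ points realize the event on the right. By Lemma~\ref{LemQ}(3), their total weight is $\gtrsim1/V$ times the probability of this event. If all the points of such a path are fresh, it is followed with probability equal to its weight, and then continues to $y$ with probability $\gtrsim1$.

It is thus enough to show that the paths with a non-fresh index $i\ge2L$ have total weight at most $N^{o(1)}\lambda^{-n\ell}/V$. Note that $z_{3L}$ is $\rho_1/2$-far from $\Gamma'=\Gamma_t\cup\{z_0,\dots,z_{2L-1}\}$. There are two cases.

Suppose first that $z_i$ is $\rho_0$-close to a point of $\Gamma_t\cup\{z_0,\dots,z_L\}$. If $i>3L-\ell$, then \eqref{Fwd} puts $z_{3L}$ within $C\Lambda^\ell\rho_0$ of $\Gamma'$, which is impossible. So $i\le3L-\ell$. Given $z_0,\dots,z_L$ and $z_{i+\ell}$, Lemma~\ref{LemExposed}(1) leaves $N^{o(1)}$ branches for $z_i,\dots,z_{i+\ell}$, each of weight $\lesssim\lambda^{-n\ell}$. By Lemma~\ref{LemQ}(3), the part after $i+\ell$ contributes a factor $\lesssim1$, and the part from $L$ to $i$ a factor $\lesssim1/V$.

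Suppose now that $z_i$ is $\rho_0$-close to $z_{i'}$, with $L<i'<i$, and put $p=i-i'$. If $i'>3L-\ell$, extend the path by $y$ and its successors in $\Gamma'$. Then \eqref{Fwd} again puts $z_{3L}$ too close to $\Gamma'$. So $i'\le3L-\ell$. We claim that, given $p$ and the path from $i'+\ell$ on, only one branch is possible for $z_{i'},\dots,z_{i'+\ell}$.

This is clear if $p\ge\ell$, since $z_i$ is then known. If $p<\ell$, then for $i'\le k<i'+\ell$ the point $z_k$ is within $C\Lambda^{2\ell}\rho_0$ of $g^{p-1}(z_{k+1})$. This determines the preimage of $z_{k+1}$ near which $z_k$ lies, and the claim follows by descending induction. We conclude as in the first case, the factor $1/V$ now coming from the part before $i'$.
\end{proof}

Let $Y$ be an $\F_t$-measurable set of at least $N^\beta$ exposed points of $\Gamma_t$, with a point $y'$ as in the definition chosen for each $y\in Y$. Any point of the torus is within $\rho_1$ of at most $N^{o(1)}$ of these $y'$. So the next $2L$ steps spoil fewer than half of them, and summing over $y$ gives
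\begin{equation}\label{HitY}
\Pb(\zeta=t+3L+1,\ x_\zeta\in Y\mid\F_t)\ge\frac{\Theta^{-C}|Y|}V\Big(\tfrac12\Pb(G_t\mid\F_t)-N^{-c}\Big).
\end{equation}

\subsection{Orbits are short and sparse}

\begin{prop}\label{PropTame}
W.o.p., the set $\Gamma_\zeta$ has $\lesssim V^{1/2}$ points and multiplicity $\lesssim1$.
\end{prop}

\begin{proof}
By induction on the number of orbits, we may assume these bounds for $\Gamma_0$. We shall choose three powers of $\Theta$, in this order: $K_0$, then $T/V^{1/2}$, then $K$. The constants hidden in $\lesssim$ do not depend on them. We require $T\ge4K_0|\Gamma_0|$.

Call a time $t\le T$ \emph{sound} if it is admissible and if $\Gamma_t$ has multiplicity at most $K_0$ after the removal of at most $K$ points. Call a time $u$ \emph{regular} if there is a renewal in $[u-H,u]$, and \emph{new} if $d(x_u,\Gamma_u)>\rho_1$. The \emph{base points} are the points of $\Gamma_0$ and the $x_u$ with $u$ new. The \emph{regular base points} are those of $\Gamma_0$ and those visited at regular times.

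\emph{Step 1: base points.} In this step we count only the times before the first unsound time.

By Lemma~\ref{LemRegen}, \eqref{Conc} and the bound $T\kappa\le1$, w.o.p.\ each ball of radius $\rho_3$ is visited at $\lesssim1$ regular times. So the regular base points have multiplicity $\lesssim1$.

Next we show that at a sound time $t$,
\begin{equation}\label{Break}
\Pb(t+2L\text{ is a break}\mid\F_t)\lesssim K_0^C\,T/V .
\end{equation}
A break is not fresh, since otherwise the next time would be a renewal. So on $G'_t$, if $t+2L$ is a break, the point $z=x_{t+2L}$ is within $\rho_0$ of $\Gamma_{t+L}$ and is slow with respect to this set. By Lemma~\ref{LemRegen} it suffices to count such points $z$.

Remove from $\Gamma_{t+L}$ at most $K+L$ points, so as to leave a set $A$ of multiplicity at most $K_0$. By admissibility, on average $\lesssim K\kappa V\le T$ points $z$ come $\rho_0$-close to a removed point within $H$ steps. By Lemma~\ref{LemSlow}, applied to the balls centred on $\Gamma_{t+L}$, there are on average $\lesssim K_0^CT$ others. This proves \eqref{Break}. By \eqref{Conc}, w.o.p.\ there are $\lesssim K_0^CT^2/V$ breaks.

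Call $t$ a \emph{launch} if some path of length $\ell$ issued from $x_t$ would make $t+\ell$ new. This event belongs to $\F_t$. After a launch, the times $t,\dots,t+\ell-1$ are fresh. Otherwise, by \eqref{Fwd}, every such path would end within $C\Lambda^\ell\rho_0$ of an earlier point. Apply Lemma~\ref{LemSlow} with $A=\Gamma_t$, whose multiplicity is at most $K+K_0=N^{o(1)}$. It shows that a launch is followed by a renewal within $H$ steps with conditional probability at least $1/2$. Hence, w.o.p., every interval without renewal contains at most $3H\log^2N$ launches.

A new time $u\ge\ell$ is preceded by the launch $u-\ell$. An irregular time lies in an interval without renewal which is either the initial one or follows a break. So w.o.p.\ the number of irregular base points is at most some $K_1\lesssim K_0^CT^2/V$. This bound does not depend on $K$.

\emph{Step 2: all times are sound.} Let $t\le\min(T,\zeta)$, and suppose that all earlier times are sound. Then $\Gamma_t$ has multiplicity at most $K+K_0+1$.

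A point of $\Gamma_t$ that is not a base point is within $\rho_1$ of an earlier point. Repeating this gives a chain of distinct points that ends at a base point. The chain has at most $K+K_0+1$ points, since otherwise its first $K+K_0+2$ points would lie in a ball of radius $\rho_3$. So every point of $\Gamma_t$ is within $\rho_2$ of a base point.

Call $x_u$, with $u<t$, \emph{exceptional} if $u\ge t-m\ell$, or if $x_{u+i\ell}$ is within $\rho_2$ of an irregular base point for some $0\le i\le m$. Apply Lemma~\ref{LemShadow} to the set of regular base points, in the balls of radius $\rho_2$ centred on them. It shows that the non-exceptional points have multiplicity $\lesssim1$. We choose $K_0$ larger than this bound plus the multiplicity of $\Gamma_0$.

Applied to the set of all base points, the same lemma shows that $\lesssim(1+K_1)^m$ points of the orbit lie within $\rho_2$ of a given irregular base point. So there are $\lesssim(1+K_1)^{m+1}$ exceptional points. Once $T$ is fixed, we choose $K$ larger than this bound. Then $t$ is sound. As $\Gamma_t$ is constant after $\zeta$, w.o.p.\ all times $t\le T$ are sound.

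\emph{Step 3: the orbit stops.} Suppose that $\zeta>T$. By Step 2, at least $T-K$ points of the orbit are non-exceptional. Each is within $\rho_2$ of a regular base point, and each base point serves at most $K_0$ of them. So there are at least $T/(2K_0)$ regular times, and at least $w=T/(2K_0(H+1))$ renewals. By \eqref{Conc},
\[\sum_{w/2\le t\le T}\Pb(G_t\mid\F_t)\gtrsim w .\]
For these $t$, Lemma~\ref{LemExposed}(2) gives at least $(t-K)/(\ell K_0)\gtrsim w/K_0$ exposed points in $\Gamma_t$. We apply \eqref{HitY} with sets $Y$ of this common size. Since $TN^{-c}$ is much smaller than $w$, we get
\[\sum_{t\le T}\Pb(\zeta=t+3L+1\mid\F_t)\gtrsim\frac{w^2}{K_0V}\gtrsim\frac{T^2}{K_0^3V}.\]
At most one of the events on the left occurs, so by \eqref{Conc} the left side is $\lesssim1$ w.o.p. This is a contradiction if $T/V^{1/2}$ is a large enough power of $\Theta$. Hence $\zeta\le T$ w.o.p., and $\Gamma_\zeta$ has multiplicity at most $K+K_0$.
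\end{proof}

From now on, fix $0<\theta<\beta$ and put $T_1=V^{1/2}N^{-\theta}$.

\begin{lemma}\label{LemTyp}
Let $x_0$ be uniform, and let $B$ be an $\F$-measurable ball of radius $\rho_3$. W.o.p., the following event has probability at least $1-N^{-\theta/2}$ given $\F$: the orbit avoids $B$ up to time $T_1$, every interval of length $H$ in $[2L,T_1]$ contains a renewal, and $\zeta>T_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemQ}(3,4), the probability that $G_0$ fails, or that one of the first $2L$ points lies in $B$, is $\lesssim|\Gamma_0|\rho_0^n+\rho_3^n\le N^{-\beta}$. All times up to $T_1$ are sound w.o.p. So by \eqref{Break} a break occurs up to time $T_1$ with probability at most $N^{-\theta+o(1)}$. By Lemma~\ref{LemRegen}, the orbit enters $B$ within $H$ steps of a renewal $u\le T_1$ with probability $\lesssim T_1\kappa\le N^{-\beta}$. If none of this happens, the stated event holds.
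\end{proof}

\subsection{Proof of Theorem~\ref{ThC}(2) and (3)}

Write $\Omega=\Omega(\sigma)$.

\emph{The longest orbit.} By Proposition~\ref{PropTame} and a union bound, w.o.p.\ every orbit has $\lesssim V^{1/2}$ points. Apply Lemma~\ref{LemTyp} to $s$ successive uniform starting points. It shows that some orbit has at least $T_1$ points, except with probability $O(N^{-s\theta/2})$. Take $s$ large and $\theta$ small, and apply the Borel--Cantelli lemma.

\emph{The upper bound.} The idea is that each exposed periodic point attracts about $V^{1/2}$ grid points, so that there cannot be many of them.

Fix $s\ge0$ grid points $z_1,\dots,z_s$ and explore their orbits; this gives $\Gamma_0$ and $\F$. For $y\in E_N$, let $\Gamma^y$ be the set obtained by exploring the orbit of $y$ next. W.o.p.\ all the $\Gamma^y$ satisfy Proposition~\ref{PropTame}. Let $\mathcal Y$ be the set of periodic points $y$ that are exposed in $\Gamma^y$. We claim that w.o.p.
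\begin{equation}\label{OmY}
|\Omega|\lesssim V^{1/2}+|\mathcal Y| .
\end{equation}

By Lemma~\ref{LemShadow}, there are $\lesssim V^{1/2}$ points $z$ with $d(\sigma^{i\ell}(z),\Gamma_0)\le\rho_2$ for all $0\le i\le m$. Since $\sigma$ permutes $\Omega$, the number of other periodic points is at most $m+1$ times the number of $y\in\Omega$ with $d(y,\Gamma_0)>\rho_2$. For such a $y$, Lemma~\ref{LemExposed}(2) gives an exposed point $y^*$ of $\Gamma^y$. It does not belong to $\Gamma_0$, because $\Gamma_0$ is invariant and far from $y$. So $y^*$ lies on the cycle of $y$, and $y^*\in\mathcal Y$. Each $y^*$ arises from $\lesssim1$ points $y$, which proves \eqref{OmY}.

For $y\in\Omega$, let $b(y)$ be the proportion of grid points whose orbit first meets $\Omega$ at $y$. Then $\sum_{y\in\Omega}b(y)=1$. The event $y\in\mathcal Y$ is determined by the exploration of $\Gamma^y$. On this event, explore one more orbit, from a uniform point. Apply Lemma~\ref{LemTyp} with $B=B(y',\rho_3)$, where $y'$ is a preimage of $y$ far from $\Gamma^y$, and sum Lemma~\ref{LemHit} over $t\le T_1-2L$. The new orbit first meets $\Gamma^y$ at $y$ with probability $\gtrsim T_1/V$.

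So, w.o.p., on the event $y\in\mathcal Y$ the conditional mean of $b(y)$ is $\gtrsim V^{-1/2}N^{-\theta}$. Summing over $y$ and using \eqref{OmY}, we obtain that w.o.p.
\[\E(|\Omega|\mid\F)\le V^{1/2}N^{2\theta}.\]
The event that $z_1,\dots,z_s$ are all periodic belongs to $\F$. Multiply by its indicator, take expectations, and sum over the $V^s$ choices of these points:
\[\E|\Omega|^{s+1}\le V^{1/2}N^{2\theta}\,\E|\Omega|^s+o(1).\]
Therefore $\E|\Omega|^s\le V^{s/2}N^{o(1)}$ for every fixed $s$. The case $s=1$ is the upper bound in (3). Large $s$ and the Borel--Cantelli lemma give the bound on $\Dr(f_N)$ in (2).

\emph{The lower bound in the mean.} Take $\Gamma_0=\emptyset$ and $x_0$ uniform. For $T_1/2\le t\le T_1-2L$ with $t<\zeta$, Proposition~\ref{PropTame} and Lemma~\ref{LemExposed}(2) give w.o.p.\ at least $2w$ exposed points in $\Gamma_t$, for some integer $w\approx T_1$. Let $Y$ consist of the $w$ earliest ones. Falling on $Y$ closes a cycle of length at least $w$.

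By Lemma~\ref{LemTyp}, the sum of $\Pb(G_t)$ over these $t$ is $\gtrsim T_1$. So by \eqref{HitY} such a cycle exists with probability $\gtrsim T_1^2/V$. Hence $\E|\Omega|\gtrsim T_1^3/V=V^{1/2}N^{-3\theta}$. As $\theta$ is arbitrarily small, this completes the proof. \qed

\end{document}
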